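\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\TT{{\mathbb T}}
\def\DD{\mathcal D}
\def\EL{\mathcal L}
\def\eps{\varepsilon}
\def\omd{\omega_\delta}

\title[A short proof for slightly supercritical SQG]
{A short proof of global regularity for the slightly supercritical SQG equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dabkowski, Kiselev, Silvestre and Vicol
that the surface quasi-geostrophic (SQG) equation with dissipation kernel
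$m(|z|)|z|^{-2}$ has global smooth periodic solutions when $\int_0^1 m=\infty$.
One pointwise inequality, obtained from the divergence theorem, shows that the
explicit Lipschitz modulus of continuity $\int_0^\xi m(\delta+Ns)\,ds$ is
preserved. Small and large scales are treated together, and no intermediate
H\"older estimate is needed. A small addition to the argument removes the power
growth hypothesis on $m$.
\end{abstract}

\subjclass[2020]{35Q35, 35B50, 35B65}
\keywords{SQG equation, supercritical dissipation, global regularity, modulus of continuity.}

\maketitle

\section{Introduction}\label{sec:intro}

The dissipative SQG equation is the active scalar equation
\begin{equation}\label{eq:SQG}
\partial_t\theta+u\cdot\nabla\theta+\EL\theta=0,\qquad
u=\nabla^\perp\Lambda^{-1}\theta,\qquad \theta(\cdot,0)=\theta_0,
\end{equation}
where $\Lambda=(-\Delta)^{1/2}$ and $\EL$ is a nonlocal diffusion. Its
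mathematical study goes back to Constantin, Majda and Tabak \cite{CMT}. We work
on $\TT^2$, and identify functions on $\TT^2$ with $2\pi$-periodic functions on
$\RR^2$. The value of the period plays no role.

Since $u$ is a singular integral of $\theta$, the critical diffusion is
$\EL=\Lambda$. Global regularity in this case is due to Kiselev, Nazarov and
Volberg \cite{KNV}, who found a modulus of continuity that the solution cannot
break, and to Caffarelli and Vasseur \cite{CaV}, who used De Giorgi's method.
Kiselev and Nazarov \cite{KN} gave a proof by duality. Constantin and Vicol
\cite{CoVi}, and then Constantin, Tarfulea and Vicol \cite{CTV}, gave proofs by
nonlinear lower bounds for $\Lambda$. These have two stages: a weak continuity
estimate is propagated first, and is then upgraded using the equation for
$\nabla\theta$. Caselli \cite{Cas} has recently shortened both stages by means of
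an identity for the harmonic extension.

Following a first step beyond criticality in \cite{DKV}, Dabkowski, Kiselev,
Silvestre and Vicol \cite{DKSV} proved global regularity under an integral
condition on the kernel of $\EL$, and showed that this condition is sharp for the
Burgers equation. Their theorem covers diffusions comparable to
$\Lambda(\log\Lambda)^{-a}$ for all $0\le a\le1$. Its proof uses a modulus glued
from two pieces, a doubling inequality for that modulus, a reflection argument
that splits the dissipation into longitudinal and transverse parts, and two
velocity estimates, one from \cite{KNV} for small scales and one from \cite{K}
for large scales. The method was carried over to other velocity laws by Do
\cite{Do} and by Miao and Xue \cite{MX}. Two-stage proofs are known in part of
the range: Bulut and Dong \cite{BD} treat $a<1/2$, with forcing, and Choi
\cite{Choi} treats $a<1$, allowing also a more singular velocity.

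The purpose of this paper is to prove the full theorem of \cite{DKSV} from a
single estimate, Lemma~\ref{lemma:main}. Suppose that $\theta$ touches its modulus
of continuity at two points $x,y$. Then $v(z)=\theta(x+z)-\theta(y+z)$ is largest
at $z=0$, so $v(0)-v(z)\geq 0$. The integral of $(v(0)-v(z))|z|^{-2}$ over a disc
of radius $r$ gives a lower bound for the dissipation, and, once $r$ is large
enough, an upper bound for the \emph{whole} velocity increment $|u(x)-u(y)|$.
We take $r=\delta+N|x-y|$. This radius does not shrink to zero with $|x-y|$, so
the logarithmic loss of the Riesz transform on Lipschitz functions never appears.
As a result one formula defines the modulus at all scales, and the gradient bound
is reached directly. We need neither the reflection argument, nor the second
derivative of the modulus, nor the $L^\infty$ maximum principle, nor a second stage.

Several ingredients are borrowed. The strategy of preserving a modulus is that of
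\cite{KNV}. Absorbing the singular part of the velocity into the dissipation is an
idea of Kiselev \cite{K}, and taking the slope of the modulus comparable to $m$ at
large scales is from \cite{DKSV}. Freezing the increment $x-y$, cutting the kernels
at a larger radius and moving the difference onto the kernel is the technique of
\cite{CoVi,CTV,CZV,Choi}, where it is applied to the quadratic quantity
$(v(0)-v(z))^2$. Moduli that do not vanish at the origin appear in \cite{K}, and
the way we locate the touching points is the usual doubling of variables, as in
\cite{IL}. Our contribution is Lemma~\ref{lemma:main} and the choice of radius and
modulus that lets it do all the work.

The results are stated below. Section~\ref{sec:MOC} contains the pointwise
estimate, and Section~\ref{sec:SQG} deduces the theorem of \cite{DKSV} from it.
Section~\ref{sec:general}, which is not needed for that theorem, treats more
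general kernels. The standard local theory is proved in Appendix~\ref{app:local}.

\subsection{Assumptions on $m$}
Throughout, $m\colon(0,\infty)\to[0,\infty)$ is continuous and non-increasing. It
may vanish for large $r$. The structural hypotheses of \cite{DKSV} are that
\begin{gather}
r\,m(r)\ \text{is bounded near } r=0, \label{eq:m:critical}\\
r^\alpha m(r)\ \text{is non-increasing for some }\alpha>0, \label{eq:m:decay}
\end{gather}
and the condition for global regularity is
\begin{equation}\label{eq:m:div}
\int_0^1 m(r)\,dr=\infty.
\end{equation}
Property \eqref{eq:m:decay} persists when $\alpha$ is decreased, so we assume
$0<\alpha<1$. The model case is $m(r)=r^{-1}(\log(2/r))^{-a}$ for small $r$, with
$0\le a\le 1$.

\subsection{The dissipative operators}
For an even kernel $K$ with $\int_{\RR^2}\min\{1,|z|^2\}|K(z)|\,dz<\infty$, we set
\begin{equation}\label{eq:L}
\EL\theta(x)=\mathrm{p.v.}\int_{\RR^2}\big(\theta(x)-\theta(x+z)\big)K(z)\,dz .
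\end{equation}
In Sections~\ref{sec:MOC} and~\ref{sec:SQG} the kernel is $K(z)=m(|z|)|z|^{-2}$.
It has the required integrability by \eqref{eq:m:critical} and \eqref{eq:m:decay},
and this is our only use of \eqref{eq:m:critical}.

\subsection{Main results}
The first statement is \cite[Theorem 1.1]{DKSV}.

\begin{theorem}[\bf Global regularity for slightly supercritical SQG]\label{thm:main}
Let $m$ satisfy \eqref{eq:m:critical}--\eqref{eq:m:div}, and let
$K(z)=m(|z|)|z|^{-2}$. For every $\theta_0\in C^\infty(\TT^2)$, problem
\eqref{eq:SQG} has a unique solution $\theta\in C^\infty(\TT^2\times[0,\infty))$.
Moreover, $\sup_{t\ge0}\|\nabla\theta(\cdot,t)\|_{L^\infty}<\infty$.
\end{theorem}

The second dispenses with \eqref{eq:m:critical} and \eqref{eq:m:decay}, and lets
the kernel change sign away from the origin, as may happen for the Fourier
multipliers considered in \cite[Section 5]{DKSV}.

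\begin{theorem}[\bf Global regularity for general kernels]\label{thm:general}
Let $K$ be as in \eqref{eq:L}. Suppose that $K(z)\ge m(|z|)|z|^{-2}$ for
$0<|z|<r_0$, where $r_0>0$ and $m$ satisfies \eqref{eq:m:div}. For every
$\theta_0\in C^\infty(\TT^2)$, problem \eqref{eq:SQG} has a unique solution
$\theta\in C^\infty(\TT^2\times[0,\infty))$.
\end{theorem}

\section{A pointwise estimate for moduli of continuity}\label{sec:MOC}

\begin{definition}[\bf Modulus of continuity]
A modulus of continuity is a continuous non-decreasing function
$\omega\colon[0,\infty)\to[0,\infty)$, possibly with $\omega(0)>0$. A function
$\theta$ obeys $\omega$ if $|\theta(x)-\theta(y)|\le\omega(|x-y|)$ for all
$x,y\in\RR^2$.
\end{definition}

For smooth periodic $\theta$, the velocity $u=\nabla^\perp\Lambda^{-1}\theta$ has
the classical representation
\begin{equation}\label{eq:Riesz}
u(x)=\lim_{R\to\infty}\int_{|z|<R}\big(\theta(x+z)-\theta(x)\big)k(z)\,dz,
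\qquad k(z)=\frac{z^\perp}{2\pi|z|^3}
\end{equation}
(see Remark~\ref{rem:Riesz}). The kernel $k$ is odd, and for $h\in\RR^2$ it satisfies
\begin{equation}\label{eq:k}
|k(z)|=\frac1{2\pi|z|^2},\qquad |(h\cdot\nabla)k(z)|\le\frac{|h|}{\pi|z|^3}.
\end{equation}

\begin{lemma}[\bf The dissipation controls the velocity increment]\label{lemma:main}
Let $\theta\in C^\infty(\TT^2)$ obey $\omega$, and suppose that
$\theta(x)-\theta(y)=\omega(\xi)$, where $\xi=|x-y|>0$. If $r>0$ satisfies
\begin{equation}\label{eq:tail}
\Omega:=\xi\int_r^\infty\frac{\omega(\eta)}{\eta^2}\,d\eta\le\frac{\omega(\xi)}4,
\end{equation}
then
\begin{equation}\label{eq:main}
m(r)\,|u(x)-u(y)|\le\EL\theta(x)-\EL\theta(y).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemma:main}]
Set
\[
v(z)=\theta(x+z)-\theta(y+z),\qquad
\DD=\int_{|z|<r}\frac{v(0)-v(z)}{|z|^2}\,dz .
\]
By hypothesis $v(z)\le\omega(\xi)=v(0)$ for all $z$. Since $m$ is non-negative and
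non-increasing,
\begin{equation}\label{eq:diss}
\EL\theta(x)-\EL\theta(y)=\int_{\RR^2}\big(v(0)-v(z)\big)K(z)\,dz\ge m(r)\DD .
\end{equation}
It remains to show that $|u(x)-u(y)|\le\DD$. Let $h=x-y$ and
\[
f(z)=\int_0^1\big(\theta(y+sh+z)-\theta(y+sh)\big)\,ds .
\]
Then $f$ is bounded, $|f(z)|\le\omega(|z|)$, and $v=h\cdot\nabla f$. Note also that
$\xi\omega(r)/r\le\Omega$, because $\omega$ is non-decreasing.

The divergence theorem on the disc gives
$\big|\int_{|z|<r}v\,dz\big|\le 2\pi r\,\xi\,\omega(r)\le 2\pi r^2\Omega$. Hence,
by \eqref{eq:tail},
\begin{equation}\label{eq:inner}
\DD\ge\frac1{r^2}\int_{|z|<r}\big(v(0)-v(z)\big)\,dz
\ge\pi\omega(\xi)-2\pi\Omega\ge2\pi\Omega .
\end{equation}
The divergence theorem on an annulus, together with \eqref{eq:k}, gives
\begin{equation}\label{eq:outer}
\bigg|\int_{r<|z|<R}v\,k\,dz\bigg|
\le\frac{\xi\omega(r)}r+\frac{\xi\|f\|_{L^\infty}}R
+2\xi\int_r^R\frac{\omega(\eta)}{\eta^2}\,d\eta
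\le3\Omega+\frac{\xi\|f\|_{L^\infty}}R .
\end{equation}
By \eqref{eq:Riesz}, $u(x)-u(y)$ is the limit of $\int_{|z|<R}(v(z)-v(0))k(z)\,dz$.
The disc $|z|<r$ contributes at most $\DD/(2\pi)$ in absolute value. On the annulus
the constant $v(0)$ drops out, since $k$ is odd. Therefore \eqref{eq:outer} and
\eqref{eq:inner} yield
\[
|u(x)-u(y)|\le\frac{\DD}{2\pi}+3\Omega\le\frac{4\DD}{2\pi}\le\DD. \qedhere
\]
\end{proof}

\section{Global regularity for slightly supercritical SQG}\label{sec:SQG}

We now prove Theorem~\ref{thm:main}. The following standard fact, proved in
Appendix~\ref{app:local}, reduces it to an a priori bound on the gradient.

\begin{proposition}[\bf Local existence and continuation]\label{prop:local}
In the setting of Theorem~\ref{thm:main} or~\ref{thm:general}, problem
\eqref{eq:SQG} has a unique smooth solution on a maximal interval $[0,T_*)$, with
$T_*>0$. If $\|\nabla\theta(\cdot,t)\|_{L^\infty}$ is bounded on $[0,T_*)$, then
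$T_*=\infty$.
\end{proposition}

\subsection{The family of moduli}\label{sec:family}
Fix $N=N(\alpha)$ so large that
\begin{equation}\label{eq:N}
\frac1N+\frac{N^{-\alpha}}{\alpha(1-\alpha)}\le\frac14,
\end{equation}
and for $\delta>0$ define
\begin{equation}\label{eq:omega}
\omd(\xi)=\int_0^\xi m(\delta+Ns)\,ds .
\end{equation}
This is a concave $C^1$ modulus of continuity, and $\omd(\xi)\le m(\delta)\xi$.

We claim that \eqref{eq:tail} holds for $\omega=c+\omd$ and $r=\delta+N\xi$,
whenever $c\ge0$ and $\xi>0$. Indeed, the monotonicity of $m$ and
\eqref{eq:m:decay} give
\begin{equation}\label{eq:facts}
r\ge N\xi,\qquad \xi\,m(r)\le\omd(\xi),\qquad
\omd'(s)\le m(r)\Big(\frac r{Ns}\Big)^{\alpha}\quad\text{for }s\ge\xi .
\end{equation}
Integrating the last inequality, we get
$\omega(\eta)\le\omega(\xi)+m(r)(r/N)^\alpha\eta^{1-\alpha}/(1-\alpha)$ for
$\eta\ge\xi$. Thus
\[
\xi\int_r^\infty\frac{\omega(\eta)}{\eta^2}\,d\eta
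\le\frac\xi r\,\omega(\xi)+\frac{N^{-\alpha}}{\alpha(1-\alpha)}\,\xi\,m(r)
\le\frac{\omega(\xi)}4,
\]
by the first two inequalities in \eqref{eq:facts} and by \eqref{eq:N}.

\subsection{Every smooth datum obeys one of the moduli}\label{sec:data}
A constant obeys every modulus, so let $\theta_0$ be non-constant, and put
$\ell=2\|\theta_0\|_{L^\infty}/\|\nabla\theta_0\|_{L^\infty}$. By \eqref{eq:m:div}
we can choose $\delta>0$ with
\begin{equation}\label{eq:delta}
\omd(\ell)=\frac1N\int_\delta^{\delta+N\ell}m(\rho)\,d\rho\ge2\|\theta_0\|_{L^\infty}.
\end{equation}
As $\omd$ is concave and non-decreasing, it follows that
$\omd(\xi)\ge\min\{\xi\|\nabla\theta_0\|_{L^\infty},2\|\theta_0\|_{L^\infty}\}$ for
all $\xi$. Hence $\theta_0$ obeys $\omd$.

\subsection{The solution keeps the modulus}\label{sec:preserved}
Let $0<T<T_*$ and $\eps>0$, and consider
\[
\Phi(x,y,t)=\theta(x,t)-\theta(y,t)-\omd(|x-y|)-\eps t
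\qquad\text{on }\RR^2\times\RR^2\times[0,T].
\]
Shifting $x$ and $y$ by periods, we can bring both $y$ and $x-y$ into
$[-\pi,\pi]^2$ without decreasing $\Phi$. So $\Phi$ attains its maximum $M$ at some
point $(x,y,t)$.

Suppose that $M>0$. Then $\xi=|x-y|>0$, and $t>0$ because $\theta_0$ obeys $\omd$.
The function $\theta(\cdot,t)$ obeys the modulus $\omega=M+\eps t+\omd$, and
$\theta(x,t)-\theta(y,t)=\omega(\xi)$. By Section~\ref{sec:family},
Lemma~\ref{lemma:main} applies with $r=\delta+N\xi$. At the maximum we have
$\partial_t\Phi\ge0$ and, omitting $t$ from the notation,
\[
\nabla\theta(x)=\nabla\theta(y)=\omd'(\xi)\,\frac{x-y}{\xi}=m(r)\,\frac{x-y}\xi .
\]
The equation \eqref{eq:SQG} and the estimate \eqref{eq:main} now give
\[
\eps\le\partial_t\theta(x)-\partial_t\theta(y)
\le m(r)\,|u(x)-u(y)|-\big(\EL\theta(x)-\EL\theta(y)\big)\le0,
\]
a contradiction. Hence $\Phi\le0$. Letting $\eps\to0$ and $T\to T_*$, we find that
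$\theta(\cdot,t)$ obeys $\omd$ for all $t<T_*$, and so
\begin{equation}\label{eq:grad}
\|\nabla\theta(\cdot,t)\|_{L^\infty}\le m(\delta).
\end{equation}
By Proposition~\ref{prop:local}, $T_*=\infty$. Theorem~\ref{thm:main} is proved. \qed

\begin{remark}[\bf The critical case]
For $\EL=\Lambda$ we have $m(r)=1/(2\pi r)$, and we may take $\alpha=1/2$, $N=400$.
Choosing $\delta$ with equality in \eqref{eq:delta}, we obtain from \eqref{eq:grad} that
$\|\nabla\theta(\cdot,t)\|_{L^\infty}\le
\|\nabla\theta_0\|_{L^\infty}\exp(4\pi N\|\theta_0\|_{L^\infty})$.
\end{remark}

\begin{remark}[\bf The Burgers equation]
Lemma~\ref{lemma:main} also holds in one dimension, with $u=-\theta$ and
$K(z)=m(|z|)/|z|$. Indeed, the analogue of \eqref{eq:inner} is
\[
\int_{-r}^r\frac{v(0)-v(z)}{|z|}\,dz\ge2\omega(\xi)-2\Omega\ge\omega(\xi)=|u(x)-u(y)|.
\]
Thus smooth solutions of the fractal Burgers equation satisfy \eqref{eq:grad} as
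well. This is the a priori bound needed for \cite[Theorem 1.2]{DKSV}.
\end{remark}

\section{Global regularity with general kernels}\label{sec:general}

Lemma~\ref{lemma:main} uses only the sign and the monotonicity of $m$. Hypothesis
\eqref{eq:m:decay} entered through \eqref{eq:facts}, which compares $m(r)$ with the
values of $m$ at larger radii. When \eqref{eq:m:decay} fails, we use only those
radii for which this comparison still holds. The argument of F.~Riesz's rising sun
lemma shows that there are enough of them.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Multiplying $m$ by $(1-r/r_0)_+$, we may assume that $m=0$ on $[r_0,\infty)$. Then
$K(z)\ge m(|z|)|z|^{-2}-K_-(z)$ for all $z\neq0$, where the negative part $K_-$
vanishes for $|z|<r_0$ and is therefore integrable. Let $\lambda=2\|K_-\|_{L^1}$.
In \eqref{eq:diss} we have $0\le v(0)-v(z)\le2\omega(\xi)$, so the conclusion of
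Lemma~\ref{lemma:main} becomes
\begin{equation}\label{eq:main:general}
m(r)\,|u(x)-u(y)|\le\EL\theta(x)-\EL\theta(y)+\lambda\omega(\xi).
\end{equation}

\smallskip\noindent\emph{The moduli.} The set
\[
S=\big\{r>0:\ \sqrt r\,m(r)\ge\sqrt s\,m(s)\ \text{ for all }s\ge r\big\}
\]
is closed in $(0,\infty)$ and contains $[r_0,\infty)$. For $\rho>0$ let
$\sigma(\rho)=\min(S\cap[\rho,\infty))$ and $\mu(\rho)=m(\sigma(\rho))$. Then $\mu$
is non-increasing and equals $m$ on $S$. The function $\sqrt s\,m(s)$ has a
maximizer on $[\rho,\infty)$. Any such maximizer lies in $S$, hence is at least
$\sigma(\rho)$, and so $\sigma(\rho)$ is a maximizer too. On a component $(a,b)$ of
$(0,\infty)\setminus S$ we have $\sigma=b$, and consequently
\[
\int_a^b m(\rho)\,d\rho\le m(b)\int_a^b\sqrt{b/\rho}\,d\rho
\le2(b-a)\,m(b)=2\int_a^b\mu(\rho)\,d\rho .
\]
Summing over the components, we see that $\mu$ satisfies \eqref{eq:m:div}.

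Take $\alpha=1/2$ in \eqref{eq:N}, and define $\omd$ by \eqref{eq:omega} with $\mu$
in place of $m$. Given $\xi>0$, take $r=\sigma(\delta+N\xi)$, so that
$m(r)=\mu(\delta+N\xi)$. The first two inequalities in \eqref{eq:facts} are clear.
The third holds for almost every $s\ge\xi$, because $r\in S$ and
$\sigma(\delta+Ns)\ge\max\{r,Ns\}$. So $c+\omd$ again satisfies \eqref{eq:tail} for
every $c\ge0$.

\smallskip\noindent\emph{Preservation.} Suppose that $T_*<\infty$, and set
$\Theta=e^{\lambda(T_*-t)}\theta$ and $U=\nabla^\perp\Lambda^{-1}\Theta$. Then
\[
\partial_t\Theta+e^{-\lambda(T_*-t)}\,U\cdot\nabla\Theta+\EL\Theta+\lambda\Theta=0 .
\]
As in Section~\ref{sec:data}, choose $\delta$ so that $\Theta(\cdot,0)$ obeys $\omd$.
Define $\Phi$ and $\omega$ as in Section~\ref{sec:preserved}, with $\Theta$ in place
of $\theta$, and consider a positive maximum of $\Phi$. Translating $x$ and $y$
together shows that $\nabla\Theta(x)=\nabla\Theta(y)$. Moreover
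$|\nabla\Theta(x)|\le m(r)$, since
\[
\Theta(x+z)-\Theta(x)\le\omd(\xi+|z|)-\omd(\xi)\le m(r)|z|\qquad\text{for all }z .
\]
Applying \eqref{eq:main:general} to $\Theta$, we reach the contradiction
\[
\eps\le m(r)\,|U(x)-U(y)|-\big(\EL\Theta(x)-\EL\Theta(y)\big)-\lambda\omega(\xi)\le0 .
\]
Thus $\|\nabla\theta\|_{L^\infty}\le\|\nabla\Theta\|_{L^\infty}\le\mu(\delta)$ on
$[0,T_*)$. By Proposition~\ref{prop:local}, this is incompatible with $T_*<\infty$.
\end{proof}

\appendix

\section{Local existence and the continuation criterion}\label{app:local}

The argument is the classical energy method, combined with a logarithmic inequality
of Beale--Kato--Majda type; compare \cite[Chapter 3]{MB}. It uses no smoothing from
$\EL$.

\begin{proof}[Proof of Proposition~\ref{prop:local}]
The operator $\EL$ is the Fourier multiplier with symbol
$P(n)=\int(1-\cos(n\cdot z))K(z)\,dz$. This symbol satisfies
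$-\lambda\le P(n)\le C(1+|n|^2)$, where $\lambda=2\|K_-\|_{L^1}$ (so $\lambda=0$ in
Theorem~\ref{thm:main}). We use Moser's commutator inequality
\cite[Chapter 13, \S3]{T}: for integers $s\ge1$ and $|\beta|\le s$,
\[
\|\partial^\beta(fg)-f\,\partial^\beta g\|_{L^2}\le
C_s\big(\|\nabla f\|_{L^\infty}\|g\|_{H^{s-1}}+\|f\|_{H^s}\|g\|_{L^\infty}\big).
\]
Since $\nabla\cdot u=0$ and $\|u\|_{H^s}\le\|\theta\|_{H^s}$, it gives
\begin{equation}\label{eq:energy}
\frac d{dt}\|\theta\|_{H^s}^2\le
C_s\big(\lambda+\|\nabla u\|_{L^\infty}+\|\nabla\theta\|_{L^\infty}\big)\|\theta\|_{H^s}^2,
\end{equation}
both for smooth solutions and for the Fourier--Galerkin approximations of
\eqref{eq:SQG}. The bracket is at most $\lambda+C\|\theta\|_{H^3}$. Hence the
approximations are bounded in $H^3$ on an interval whose length depends only on
$\lambda$ and an upper bound for $\|\theta_0\|_{H^3}$. By \eqref{eq:energy} they are
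then bounded in every $H^s$ on the same interval, and by the equation so are their
time derivatives. The Arzel\`a--Ascoli theorem yields a smooth solution. It is
unique, because two smooth solutions satisfy
\[
\frac d{dt}\|\theta_1-\theta_2\|_{L^2}^2\le
2\big(\lambda+\|\nabla\theta_2\|_{L^\infty}\big)\|\theta_1-\theta_2\|_{L^2}^2 .
\]

Now suppose that $T_*<\infty$ and $\|\nabla\theta\|_{L^\infty}\le G$ on $[0,T_*)$.
Apply \eqref{eq:Riesz} to $\partial_j\theta$, and let $0<\rho<1$. The region
$|z|<\rho$ contributes at most
$C\rho\|\nabla^2\theta\|_{L^\infty}\le C\rho\|\theta\|_{H^4}$, and the region
$\rho<|z|<1$ at most $2G\log(1/\rho)$. On $|z|>1$ we drop the constant term and
integrate by parts as in \eqref{eq:outer}, with $f(z)=\theta(x+z)-\theta(x)$. By
periodicity $|f|\le CG$, so this region contributes at most $CG$. Taking
$\rho=(e+\|\theta\|_{H^4}^2)^{-1}$, we get
\[
\|\nabla u\|_{L^\infty}\le C(1+G)\,Y,\qquad Y=\log\big(e+\|\theta\|_{H^4}^2\big).
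\]
Then \eqref{eq:energy} with $s=4$ gives $Y'\le C(1+\lambda+G)Y$. So
$\|\theta\|_{H^4}$ is bounded on $[0,T_*)$, and the solution extends past $T_*$.
This contradicts maximality.
\end{proof}

\begin{remark}[\bf The formula for the velocity]\label{rem:Riesz}
To check \eqref{eq:Riesz} on the torus, take $\theta(x)=e^{in\cdot x}$ with $n\ne0$.
In polar coordinates the integral over $|z|<R$ equals
$i\,n^\perp|n|^{-1}e^{in\cdot x}\int_0^{R|n|}J_1(s)s^{-1}\,ds$, where $J_1$ is the
Bessel function. The last integral is bounded uniformly in $R$ and $n$, and tends
to $1$ as $R\to\infty$. Summing the Fourier series gives \eqref{eq:Riesz} for every
smooth $\theta$.
\end{remark}

\end{document}
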